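# A Coupled-Map-Lattice Encryption Having Provable Security and an Error Avalanche Below the Birthday Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-dimensional one-way lattice of shift maps, read at secret sites that the ciphertext reselects at every step, is used for self-synchronizing encryption without ciphertext expansion. Given a pseudorandom function, the system is proved secure for $Q$ chosen plaintext words with distinguishing advantage $\varepsilon$. One channel error causes on average about $\frac12\log_2Q+2\log_2(Q/\varepsilon)/\log_2\ell$ plaintext errors, where $\ell$ is the lattice width. Cipher feedback and all ciphers of its type need about $\log_2Q+\frac12\log_2(1/\varepsilon)$. The avalanche is thus asymptotically at least halved, and for very small $\varepsilon$ it falls by an unbounded factor. Lower bounds show that the result is asymptotically within a factor 2.45 of the optimum for all efficient modes of a random function, and exactly optimal to leading order for very small $\varepsilon$.

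PACS numbers: 05.45.Vx, 05.45.Ra, 89.70.+c

Since chaotic systems were found to synchronize [1], they have been tried as ciphers whose receiver is driven by the transmitted signal and recovers by itself from disturbances. Such self-synchronizing ciphers pay for this property with error avalanche: one wrong ciphertext bit spoils many plaintext bits. Many of the chaotic designs have also been broken [2].

Conventional cryptography has its own self-synchronizing methods [3], some with security proofs [4,5]. The standard one is cipher feedback (CFB). With a feedback register of $t$ bits its mean avalanche is $1+t/2$, which is 65 for the Advanced Encryption Standard (AES). Repetitions of the register give an attacker who sees $Q$ words an advantage of up to $Q^22^{-t-1}$, the birthday bound. Keeping the advantage below $\varepsilon$ therefore costs an avalanche of about $\log Q+\frac12\log(1/\varepsilon)$, where $\log$ has base 2 throughout. Cipher block chaining has the same figures. Statistical and optimized CFB [6–8] improve the speed but not the avalanche, and passing the birthday bound with several independent inputs [9] lengthens the register.

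Wang *et al.* [10] proposed a two-dimensional (2D) one-way coupled map lattice in which only one of 25 output words drives the receiver, and they tested its security numerically. They report a synchronization time of 26 iterations of 800 bits and an avalanche of 17 iterations. If half of the disturbed bits are wrong, the mean avalanche is about $17\times400/25=272$ bits. A later version [11] practically removes the avalanche, but it spends 4% of the transmitted bits on synchronization. Without such expansion we know of no provably secure cipher that goes below the birthday figure, and of no result showing how far one can go.

In this paper we construct such a cipher and determine the smallest avalanche up to a constant factor. The main point is that the driving signal may be allowed to repeat, provided that the repetitions cannot be seen in the keystream. We hide them by adding a few earlier ciphertext words taken from secret lattice sites. Adding secretly chosen entries from the rows of a public random array is the idea of Maurer's randomized cipher [12]. Here the array is the ciphertext itself, so it depends on the key and on the attacker, and a different proof is needed.

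All signals are words of $w$ bits. For the transmitter we take integers $d,k\ge1$ and a power of two $\ell\ge2$, put $r=\lceil d/w\rceil$, and use the lattice

$$x_{n+1}(1)=S_n,\qquad x_{n+1}(j)=x_n(j-1),\quad j=2,\dots,r,\tag{1a}$$

$$\begin{aligned}y_{n+1}(1,1)&=x_n(r),\qquad y_{n+1}(i,1)=y_n(i-1,\ell),\quad i=2,\dots,k,\\ y_{n+1}(i,j)&=y_n(i,j-1),\quad i=1,\dots,k,\quad j=2,\dots,\ell,\end{aligned}\tag{1b}$$

$$S_n=I_n\oplus K_n,\qquad K_n=\mu_{D_n}\oplus\bigoplus_{i=1}^k y_n\big(i,j_{D_n}(i)\big).\tag{1c}$$

Here $I_n$ is the plaintext, $S_n$ the ciphertext, and $\oplus$ bitwise addition mod 2. The driver $D_n$ consists of the last $d$ bits transmitted before $S_n$. The secret key is a table with an entry for each address $a\in\{0,1\}^d$. The entry holds a mask word $\mu_a$ and column numbers $j_a(1),\dots,j_a(k)\in\{1,\dots,\ell\}$, all independent and uniform. The $L=r+k\ell$ initial words $S_{1-L},\dots,S_0$ are uniform and public.

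The structure has two parts. First, the short chain (1a) holds the driver. It need only be long enough that no address is used many times. Second, the 2D part (1b) holds the older words

$$y_n(i,j)=S_{n-r-(i-1)\ell-j}.\tag{2}$$

Each of its rows adds $\log\ell$ secret bits to an entry, but only one bit to the avalanche.

The receiver drives the same lattice with the received words, computes $K'_n$ by Eq. (1c), and outputs

$$I'_n=S_n\oplus K'_n.\tag{3}$$

After $L$ correct words it is exactly synchronized, whatever its previous state. For $w=1$ it also recovers from inserted or deleted bits.

To compare with all possible competitors, we call a *cipher of memory $L$* any receiver $I_n=\Phi_R(S_{n-L},\dots,S_n)$ that is a bijection in its last argument. The key $R$ is a finite string of independent uniform bits, the transmitter inverts $\Phi_R$, and the initial words are as above. Let $X$ be a uniform window of $B=w(L+1)$ bits, $X^b$ the same window with bit $b$ flipped, and $|\cdot|$ the Hamming weight. The mean number of plaintext errors per channel error is

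$$A=\frac1w\sum_{b=1}^{B}\mathbb E\,\big|\Phi_R(X)\oplus\Phi_R(X^b)\big|.\tag{4}$$

The cipher is *$(Q,\varepsilon)$-secure* if no attacker can tell $S_1,\dots,S_Q$ from independent uniform words with advantage above $\varepsilon$. The attacker has unlimited computing power and chooses each $I_n$ after seeing all earlier ciphertext. A restart with fresh initial words is equivalent to encrypting $L$ random words, so successive sessions are covered.

We now evaluate the system for performance, security, and robustness. First, the lattice can be stored as a circular buffer. Encrypting a word then takes $k+1$ word additions and one table entry of $w+k\log\ell$ bits. In practice the entry is computed from its address by a pseudorandom function with a short key. For computationally bounded attackers this adds to $\varepsilon$ the advantage against that function with $Q$ queries. The sum of two independently keyed AES permutations is a suitable choice, since it has no birthday term of its own [13].

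Second, we prove security. *For every integer $q\ge1$, the system (1) is $(Q,\varepsilon)$-secure with*

$$\varepsilon=(q+1)\,Q\,\gamma^{q}\big(2^{-wq}+\ell^{-k/2}\big),\qquad \gamma=1+(2^w-1)Q2^{-d}.\tag{5}$$

We use the likelihood-ratio method [14]. The attacker may be taken deterministic. The plaintexts, and hence the words $K_n=I_n\oplus S_n$, are then functions of the sequence $S=(S_{1-L},\dots,S_Q)$. Let $\Lambda$ be the probability of $S$ under encryption divided by its uniform probability. The advantage is at most $\mathbb E\max(0,1-\Lambda)$. In this expectation, and in the rest of this proof, $S$ is uniform.

Let $N_a=\{1\le n\le Q:D_n=a\}$. The entries are independent, so $\Lambda=\prod_a\Lambda_a$. Here $\Lambda_a$ is $2^{w|N_a|}$ times the probability that entry $a$ produces $K_n$ for all $n\in N_a$. Insert the identity $2^w\mathbf 1[z=0]=\sum_\alpha(-1)^{\alpha\cdot z}$ for each $n\in N_a$ and average over the entry. This gives

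$$\Lambda_a=1+\sum_{\emptyset\ne J\subseteq N_a}\ \sum_{\alpha\in\mathcal A_J}(-1)^{\sum_{n\in J}\alpha_n\cdot K_n}\,\beta(\alpha),\tag{6a}$$

$$\beta(\alpha)=\prod_{i=1}^k\Big[\frac1\ell\sum_{j=1}^{\ell}(-1)^{\sum_{n\in J}\alpha_n\cdot y_n(i,j)}\Big].\tag{6b}$$

The set $\mathcal A_J$ consists of the families $(\alpha_n)_{n\in J}$ of nonzero words with $\bigoplus_n\alpha_n=0$; all other families vanish on averaging over the mask. Thus $|\mathcal A_J|\le(2^w-1)^{|J|-1}$. Let $E_J$ be the event that $D_n$ is the same for all $n\in J$. Since $\Lambda_a\ge0$, and since $\prod_a\max(0,1-e_a)\ge1-\sum_ae_a$ for $e_a\ge0$, we have

$$1-\Lambda\le\sum_{J\ne\emptyset}\mathbf 1[E_J]\sum_{\alpha\in\mathcal A_J}|\beta(\alpha)|.\tag{7}$$

The right side no longer involves the attacker's choices.

Fix $J=\{n_1<n_2<\cdots\}$ and $\alpha\in\mathcal A_J$. The event $E_J$ depends only on words with index at least $n_1-r$. By Eq. (2), the signs in Eq. (6b) are

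$$\xi_s=(-1)^{\sum_{n\in J}\alpha_n\cdot S_{n-r-s}},\qquad s=1,\dots,k\ell.$$

The oldest word in $\xi_s$ is $S_{n_1-r-s}$, and its coefficient is nonzero. This word occurs neither in $E_J$ nor in $\xi_1,\dots,\xi_{s-1}$. Given $E_J$, the signs are therefore independent and uniform, even when the windows at the times in $J$ overlap. Each bracket in Eq. (6b) has mean square $1/\ell$, so

$$\mathbb E\big[\,|\beta(\alpha)|\ \big|\ E_J\big]\le\ell^{-k/2}.\tag{8}$$

Next, $D_{n_{i+1}}$ contains $\min\{d,w(n_{i+1}-n_i)\}$ bits that are independent of $D_{n_1},\dots,D_{n_i}$. Hence

$$\Pr[E_J]\le\prod_{i=1}^{|J|-1}2^{-\min\{d,\,w(n_{i+1}-n_i)\}}.$$

Summation over a single gap gives

$$(2^w-1)\sum_{s=1}^Q2^{-\min\{d,ws\}}\le(2^w-1)\Big(\frac1{2^w-1}+Q2^{-d}\Big)=\gamma.$$

Summing over $n_1$ and all the gaps, we obtain

$$W:=\sum_{1\le|J|\le q+1}(2^w-1)^{|J|-1}\Pr[E_J]\le(q+1)Q\gamma^q.\tag{9}$$

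If some address is used $q+1$ times, the nonempty subsets of these times have total weight

$$\sum_J(2^w-1)^{|J|-1}=\frac{2^{w(q+1)}-1}{2^w-1}\ge2^{wq}.$$

By Markov's inequality this happens with probability at most $2^{-wq}W$. Otherwise only sets with $|J|\le q$ contribute to Eq. (7), and by Eq. (8) their expected contribution is at most $\ell^{-k/2}W$. This proves Eq. (5).

Third, we compute the avalanche. A flipped bit of $S_n$ changes one bit of $I'_n$. A flipped driver bit selects an independent mask and changes $w/2$ bits on average. Among the bits of the 2D part, exactly $kw$ change one output bit each, and the others change nothing. Equation (4) gives

$$A=1+\frac d2+k.\tag{10}$$

On a channel with independent bit errors of probability $P$, flipping the wrong bits one at a time shows that the plaintext error rate for random data is at most $AP$.

To choose the parameters, put $\lambda=\lceil\log(Q/\varepsilon)\rceil$, assume $\lambda\ge7$, and take

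$$q=2\lambda,\qquad d=\lceil\log(2\lambda Q)\rceil+w,\qquad k=\Big\lceil\frac{2(\lambda+\log12\lambda)}{\log\ell}\Big\rceil.$$

Then $(q+1)\gamma^q\le(2\lambda+1)e\le6\lambda$, and each of the two terms of Eq. (5) is at most $\varepsilon/2$. *The system is therefore $(Q,\varepsilon)$-secure with*

$$A\le\frac12\log Q+\frac w2+\frac{2\lambda}{\log\ell}+O(\log\lambda).\tag{11}$$

The corresponding figure for CFB is $\frac12\log Q+\frac12\lambda+O(1)$. An entry has $w+2\lambda+O(\log\lambda\ell)$ bits. With long words $w\approx\lambda/s$, the system thus uses about $2s+1$ pseudorandom bits per plaintext bit, and the term $\lambda/2$ of CFB is replaced by $\lambda/2s+2\lambda/\log\ell$.

For the comparisons below, $o(1)$ refers to the limit

$$w\text{ fixed},\qquad Q\to\infty,\qquad\varepsilon\to0,\qquad L/\lambda\to\infty,\qquad L=Q^{o(1)}.\tag{12}$$

Let $\ell$ be the largest power of two not exceeding $L/4\lambda$. Eventually $k\le\lambda$ and $r=O(\lambda)$, so the memory is at most $L$. Equation (11) becomes

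$$A\le(1+o(1))\Big(\frac12\log Q+2Y\Big),\qquad Y=\frac{\log(1/\varepsilon)}{\log(L/\lambda)}.\tag{13}$$

The last point is that Eq. (13) is out of reach for ciphers of the usual type, and is close to the best possible. All the attacks we use need only known, uniformly random plaintext. The ciphertext is then uniform and independent of $R$, and security implies that the pair $(S,I)$ is within total variation distance $\varepsilon$ of uniform.

We need three standard inequalities on the cube. Write

$$\operatorname{Inf}f=\tfrac14\sum_b\mathbb E\big(f(X)-f(X^b)\big)^2=\sum_U|U|\hat f(U)^2,$$

where $\hat f(U)$ are the Fourier–Walsh coefficients. Harper's inequality [15], the two-point hypercontractive inequality, and the logarithmic Sobolev inequality [16] state, respectively, that

$$\sum_b\Pr[X\in C,\ X^b\notin C]\ge\pi\log(1/\pi)\quad\text{for a set $C$ of measure }\pi,\tag{14a}$$

$$\|1+\rho\xi\|_p^2\le1+(p-1)\rho^2\quad\text{for a uniform sign $\xi$ and }p\ge2,\tag{14b}$$

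$$\mathbb E\big[f^2\ln(f^2/\|f\|_2^2)\big]\le2\operatorname{Inf}f.\tag{14c}$$

We begin with the usual type, $I_n=S_n\oplus R\big(g(S_{n-L},\dots,S_{n-1})\big)$, where $g$ is any public function and $R$ is a table of independent uniform words. This includes CFB with a random function. It also describes statistical CFB and the lattice of [10], once their keystreams are idealized as random functions of the recent driving bits. *Every $(Q,\varepsilon)$-secure cipher of this type has*

$$A\ge(1-o(1))\Big(\log Q+\frac12\log\frac1\varepsilon\Big).\tag{15}$$

Let $\pi(a)$ be the distribution of $g(X)$, and $H$ its entropy. Applying Eq. (14a) to each set $\{g=a\}$ gives

$$A=1+\frac12\sum_b\Pr[g(X)\ne g(X^b)]\ge1+\frac H2.\tag{16}$$

In particular, concentrating the driving in a few words, as in [10], cannot bring the mean avalanche below $H/2$. The avalanches become rarer and proportionally larger.

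Now take $2N$ disjoint arguments of $g$ from the ciphertext, with $N=\lfloor Q/2L\rfloor$. The attacker looks for two with the same value of $g$ and tests whether their keystream words agree. The advantage is $1-2^{-w}\ge\frac12$ times the probability of such a repetition.

Let $0<\delta\le1$. By Markov's inequality, with probability at least $\delta/(1+\delta)\ge\delta/2$ the first $N$ values have an average of $\log(1/\pi)$ at most $(1+\delta)H$. In that case either two of them coincide or, by the inequality of arithmetic and geometric means, they have total measure at least $N2^{-(1+\delta)H}$. The remaining $N$ values then hit one of them with probability at least $1-e^{-z}$, where $z=N^22^{-(1+\delta)H}$. Hence $\varepsilon\ge\delta(1-e^{-z})/4$. For $\varepsilon\le\delta/8$ this forces $z\le8\varepsilon/\delta$, that is,

$$(1+\delta)H\ge2\log N+\log(\delta/8\varepsilon).$$

Taking $\delta=1/\log(1/\varepsilon)$ and using Eq. (16) proves Eq. (15).

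We turn to arbitrary ciphers. By Eq. (4), some output bit of $\Phi_R$, written as a function $F$ with values $\pm1$, has $\mathbb E\operatorname{Inf}F\le A$. That small influence permits learning is well known [17,18], but here we need explicit constants. *Let $Q\ge L+2$, $\varepsilon<\frac12$, and $\eta=\ln(1/2\varepsilon)$. For any $p>2$ with $p^2B>2\eta$, every $(Q,\varepsilon)$-secure cipher of memory $L$ has*

$$A\ge\frac{2(1-2/p)\,\eta}{\ln(p^2B/2\eta)}.\tag{17}$$

The windows $X$ and $X'$ ending at times $1$ and $L+2$ are disjoint. Put $\omega_U=\mathbb E\hat F(U)^2$, so that $\sum_U\omega_U=1$ and $\sum_U|U|\omega_U\le A$. Given $\Delta=X\oplus X'$, the product of the two plaintext signs has mean

$$\kappa(\Delta)=\sum_U\omega_U(-1)^{\sum_{b\in U}\Delta_b}.$$

For uniform $(S,I)$ the product is unbiased. Comparing it with the sign of $\kappa$ therefore gives $\mathbb E|\kappa|\le2\varepsilon$.

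For $0<\rho<1$ let $\varphi(\Delta)=\prod_b\big(1+\rho(-1)^{\Delta_b}\big)$. Jensen's inequality, Hölder's inequality with $|\kappa|\le1$, and Eq. (14b) give

$$\rho^A\le\sum_U\omega_U\rho^{|U|}=\mathbb E[\kappa\varphi]\le(2\varepsilon)^{1-1/p}\,e^{(p-1)\rho^2B/2}.$$

With $\rho^2=2\eta/p^2B$ the right side is at most $e^{-(1-2/p)\eta}$. This proves Eq. (17).

The term $\log Q$ is also unavoidable. Suppose that the receiver computes each plaintext bit by reading, adaptively, at most $T$ bits of $R$. This covers every mode of a random function, with $T$ the number of bits that its calls return. *Let $\varepsilon\le\delta\le1/10$ and $1\le T\le\delta Q$. Every such $(Q,\varepsilon)$-secure cipher has*

$$A\ge\frac{1-5\delta}2\,\ln\frac{\delta Q}{2T^2}.\tag{18}$$

*If each word is decrypted from the window and a single $T$-bit table entry, whose address $g(X)$ is a public function of the window, then*

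$$A\ge\frac{1-\sqrt{5\delta}}2\,\log\frac{\delta Q}{T}.\tag{19}$$

Both bounds rest on the fact that a small part of the key cannot predict $F$. Consider any procedure that uses its own coins to read at most $\delta Q$ key bits. Let $\sigma$ be its record, including the coins, and put $G(x)=\mathbb E[F(x)\mid\sigma]$. Let $Z_n$ be the value of $F$ on the window $X_n$ ending at time $n$, and let $Z=(Z_1,\dots,Z_Q)$.

Security and Fano's inequality, applied to an optimal coupling with a uniform string, give $H(Z\mid S)\ge Q-\varepsilon Q-1$. On the other hand, $\sigma$ has entropy at most $\delta Q$ given the coins, and a sign of mean $G$ has entropy at most $1-G^2/(2\ln2)$. Therefore

$$H(Z\mid S)\le\delta Q+\sum_nH(Z_n\mid X_n,\sigma)\le\delta Q+Q\Big(1-\frac{\mathbb EG(X)^2}{2\ln2}\Big).$$

Since $\varepsilon$ and $1/Q$ are at most $\delta$, we conclude that

$$\mathbb EG(X)^2\le6\delta\ln2\le5\delta.\tag{20}$$

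For Eq. (18) we combine the learning of frequently read key bits [19] with a martingale argument of the kind used in [20], here applied to the key. Let the procedure evaluate $F$ on $m=\lfloor\delta Q/T\rfloor$ independent uniform windows. Given $\sigma$, the unread key bits $R_u=\pm1$ are independent and uniform. Revealing them in a fixed order gives the orthogonal expansion

$$F(x)=G(x)+\sum_uR_uf_u(x),\qquad f_u(x)=\mathbb E[R_uF(x)\mid\sigma,R_{<u}].$$

Consequently

$$A\ge\mathbb E\sum_u\operatorname{Inf}f_u,\qquad V:=\mathbb E\sum_u\|f_u\|_2^2=1-\mathbb EG(X)^2\ge1-5\delta.$$

By Jensen's inequality under the measure with density $f^2/\|f\|_2^2$, the left side of Eq. (14c) is at least $\|f\|_2^2\ln(\|f\|_2^2/\|f\|_1^2)$. Applying this to each $f_u$ and using the log-sum inequality, we get

$$A\ge\frac V2\ln\frac V{V_1},\qquad V_1=\mathbb E\sum_u\|f_u\|_1^2.\tag{21}$$

For a given key, let $p_u$ be the fraction of windows on which $F$ reads bit $u$, so that $\sum_up_u\le T$. Whether $u$ is read does not depend on $R_u$, and an evaluation that does not read it contributes nothing to $f_u$. Hence $\|f_u\|_1\le\mathbb E[p_u\mid\sigma,R_{<u}]$. For a given key, the procedure leaves $u$ unread with probability $(1-p_u)^m$. Using $p_u(1-p_u)^m\le1/em$, we find

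$$V_1\le\mathbb E\sum_{u\ \mathrm{unread}}p_u^2=\mathbb E\sum_{\mathrm{all}\ u}p_u^2(1-p_u)^m\le\frac T{em}\le\frac{2T^2}{e\delta Q}.$$

As $V\ge\frac12$, we have $V/V_1\ge\delta Q/2T^2$. Equation (18) is trivial if this last number is at most 1, and otherwise it follows from Eq. (21).

For Eq. (19), let the procedure read all entries whose addresses have probability at least $\tau=T/\delta Q$. These hold at most $\delta Q$ bits. Write $\bar F(x)=\mathbb E_RF(x)$. The function $\psi=1-|G|$ vanishes on windows with these addresses and equals $1-|\bar F|$ elsewhere, so it does not depend on the key. By Eq. (20), $\mathbb E\psi\ge1-\sqrt{5\delta}$. Put $\psi_a=\psi\,\mathbf 1[g=a]$.

If $x$ and $x'$ have different addresses, $F(x)$ and $F(x')$ are independent. They then differ with probability $\frac12\big(1-\bar F(x)\bar F(x')\big)\ge\frac12\max\{\psi(x),\psi(x')\}$. If the addresses agree, they differ with probability at least $\frac12|\bar F(x)-\bar F(x')|\ge\frac12|\psi(x)-\psi(x')|$. In both cases

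$$\Pr[F(x)\ne F(x')]\ge\frac14\sum_a|\psi_a(x)-\psi_a(x')|.$$

Every level set $\{\psi_a>s\}$ with $s\ge0$ has measure below $\tau$. Integrating Eq. (14a) over $s$ gives

$$\sum_b\mathbb E|\psi_a(X)-\psi_a(X^b)|\ge2\,\mathbb E\psi_a\,\log(1/\tau).$$

Summation over $a$ proves Eq. (19).

We can now collect the results in the limit (12). Let $A^*$ be the smallest avalanche among $(Q,\varepsilon)$-secure ciphers of memory $L$ with $T=Q^{o(1)}$, a class that contains the system (1). Take $\delta=\max\{\varepsilon,1/\log Q\}$ in Eq. (18) and $p=\ln(B/\eta)$ in Eq. (17). If $1/\varepsilon\ge Q$, then $\log(B/\eta)=\log(L/\lambda)+O(1)$, and Eq. (17) gives $A\ge(2-o(1))Y$. If $1/\varepsilon<Q$, then $Y=o(\log Q)$, and Eq. (18) is the stronger bound. Together with Eq. (13), this yields

$$(1-o(1))\max\Big\{\frac12\ln Q,\ 2Y\Big\}\le A^*\le(1+o(1))\Big(\frac12\log Q+2Y\Big).\tag{22}$$

The ratio of the two sides is at most $1+1/\ln2+o(1)$, and $1+1/\ln 2<2.45$. When $Y/\log Q\to\infty$ they coincide to leading order, and by Eq. (17) the system (1) is then optimal among all ciphers of memory $L$. When $Y/\log Q\to0$, Eq. (19) shows that it is optimal among ciphers with one table look-up per word. Compared with Eq. (15), its avalanche is smaller by a factor of at least $2-o(1)$. The factor is at least $3-o(1)$ for $\varepsilon=1/Q$, and it is unbounded when $\log(1/\varepsilon)/\log Q\to\infty$.

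The gain is already present at practical sizes. The following values come from Eqs. (5) and (10), with $(q+1)\gamma^q$ below $2^9$, $2^8$, $2^{10}$, and $2^{10}$ in the four rows. The last column is the avalanche of CFB with the register length at which its birthday bound equals $\varepsilon$.

| $w$ | $Q$ | $\varepsilon$ | $d$ | $k$ | $\ell$ | $q$ | $L$ (words) | $A$ | $A$ for CFB |
|---|---|---|---|---|---|---|---|---|---|
| 1 | $2^{40}$ | $2^{-50}$ | 46 | 20 | $2^{10}$ | 100 | 20 526 | 44 | 65.5 |
| 8 | $2^{40}$ | $2^{-50}$ | 50 | 18 | $2^{11}$ | 13 | 36 871 | 44 | 65.5 |
| 1 | $2^{64}$ | $2^{-33}$ | 70 | 18 | $2^{12}$ | 108 | 73 798 | 54 | 81 |
| 1 | $2^{40}$ | $2^{-129}$ | 47 | 24 | $2^{15}$ | 180 | 786 479 | 48.5 | 105 |

The first system synchronizes within the 20 800 bits of [10] and has about one sixth of its mean avalanche. The second uses 206 pseudorandom bits per byte, against 128 for byte-oriented AES-CFB.

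The improvement has costs and limits. The synchronization time is much longer than that of CFB, and Eq. (17) shows that a long memory is necessary for reducing the dependence on $\varepsilon$. The system is slower than statistical CFB, and we claim no speed advantage over [10]. Its security comes from the pseudorandom function rather than from chaos, and it holds against chosen plaintext only: an attacker with access to the decoder can read individual table entries. Equations (18) and (19) limit what can be proved from an ideal random function, and they do not exclude ciphers based on stronger computational assumptions. The exact coefficient of $\log Q$ for receivers with many look-ups, which lies between $\frac12\ln2$ and $\frac12$, remains open.

---

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[2] See, e.g., B. Chen, S. Yu, D. D.-U. Li, and J. Lü, "Cryptanalysis of some self-synchronous chaotic stream ciphers and their improved schemes," Int. J. Bifurcation Chaos (2021).

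[3] U. M. Maurer, in *EUROCRYPT '91*, LNCS **547**, p. 458.

[4] P.-A. Fouque, G. Martinet, and G. Poupard, in *FSE 2003*, LNCS **2887**, p. 362.

[5] A. Daneshgar and F. Mohebbipoor, arXiv:1709.08613.

[6] O. Jung and C. Ruland, in *CHES '99*, LNCS **1717**, p. 340.

[7] A. Alkassar, A. Geraldy, B. Pfitzmann, and A.-R. Sadeghi, in *FSE 2001*, LNCS **2355**, p. 78.

[8] H. M. Heys, IEEE Trans. Comput. **52**, 77 (2003); H. M. Heys and L. Zhang, *ibid.* **60**, 1581 (2011).

[9] M. Bellare, O. Goldreich, and H. Krawczyk, in *CRYPTO '99*, LNCS **1666**, p. 270.

[10] S. Wang, W. Ye, H. Lu, J. Kuang, J. Li, Y. Luo, and G. Hu, Commun. Theor. Phys. **40**, 57 (2003); arXiv:nlin/0303026.

[11] H. Lü, S. Wang, X. Li, G. Tang, J. Kuang, W. Ye, and G. Hu, Chin. Phys. Lett. **21**, 1016 (2004).

[12] U. M. Maurer, J. Cryptology **5**, 53 (1992).

[13] W. Dai, V. T. Hoang, and S. Tessaro, in *CRYPTO 2017*, LNCS **10403**, p. 497.

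[14] J. Patarin, in *SAC 2008*, LNCS **5381**, p. 328.

[15] L. H. Harper, J. Soc. Indust. Appl. Math. **12**, 131 (1964).

[16] R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014), Chaps. 9 and 10.

[17] N. Linial, Y. Mansour, and N. Nisan, J. ACM **40**, 607 (1993).

[18] E. Kelman, G. Kindler, N. Lifshitz, D. Minzer, and M. Safra, Geom. Funct. Anal. **30**, 1097 (2020).

[19] R. Impagliazzo and S. Rudich, in *STOC 1989*, p. 44.

[20] D. Falik and A. Samorodnitsky, Combin. Probab. Comput. **16**, 693 (2007).
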